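\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}
\def\d{\mathrm{\,d}}
\def\CC{\mathcal{C}}
\def\FF{\mathcal{F}}
\def\HH{\mathcal{H}}
\def\MM{\mathcal{M}}
\def\RR{\mathcal{R}}
\def\CR{\mathrm{CR}}
\def\id{\mathrm{id}}

\begin{document}
\title{\textbf{Periodically forced nonresonant parabolic equations: a converse of the comparison principle}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the closure of the set of translation operators (period maps) of $T$-periodic parabolic equations $u_t=\Delta u+f(t,x,u)$ on $\R^N$ or on a bounded domain, $N\geq 2$. It consists of all continuous order-preserving maps, and asymptotically linear nonresonant $f$ suffice. The same is true, after a dilation, for $f=\lambda g(u)+h(t,x)$, where $g$ is a fixed nonresonant function that is not monotone, $\lambda$ is large, and only the forcing $h$ is chosen. Hence forcing alone produces stable subharmonics of prescribed orders and a dense set of the diffeomorphisms of every closed manifold. We also characterize the finite sequences that occur as the numbers of periodic orbits of periods $T,2T,3T,\ldots$ when these orbits are hyperbolic.
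\end{abstract}

\section{Introduction}

The subject of this paper is the problem
\begin{equation}\label{main}
\left\{\begin{array}{l}
\displaystyle\frac{\partial u}{\partial t}(x,t)=\Delta u(x,t)+f(t,x,u(x,t)),\quad x\in\Omega,\ t>0,\\[2mm]
u(\cdot,t)\in X,\quad t\geq 0,
\end{array}\right.
\end{equation}
where $f$ has period $T>0$ in time, $\Omega$ is either $\R^N$ or a bounded domain with smooth boundary, and $X=C_0(\Omega)$ is the space of continuous functions vanishing at infinity or on $\partial\Omega$, with the supremum norm. Solutions of periods $T,2T,\ldots$ start from the periodic points of the translation along trajectories operator $\Phi_T:u(\cdot,0)\mapsto u(\cdot,T)$. An orbit of $\Phi_T$ of minimal period $k$ will be called a \emph{periodic orbit of order $k$}. For $k>1$ the corresponding solutions are \emph{subharmonics}.

The existence theory rests on two properties of $\Phi_T$. It is compact enough to have a fixed point index, and by the comparison principle it is \emph{order-preserving}: $u\leq v$ implies $\Phi_T(u)\leq\Phi_T(v)$. For bounded domains see Hess \cite{Hess}. On $\R^N$, \'Cwiszewski and {\L}ukasiak \cite{CL} computed the index for asymptotically linear $f$. They obtained a $T$-periodic solution under nonresonance conditions, and a nontrivial one when the indices at zero and at infinity differ.

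To go beyond such criteria one has to know what else is true of $\Phi_T$. For $N=1$ the Sturm theorem on sign changes \cite{Angenent} gives much more. On a bounded interval it forces bounded solutions to converge to $T$-periodic ones \cite{BPS}. For $N\geq2$ there are examples of other behaviour. Dancer \cite{Dancer} found invariant tori, and stable subharmonics were constructed by Tak\'a\v c \cite{Takac} and by Dancer and Hess \cite{DH}; see also Pol\'a\v cik and Yanagida \cite{PY}. Pol\'a\v cik \cite{Pol95} and Dancer and Pol\'a\v cik \cite{DP} realized dense sets of vector fields on invariant manifolds of scalar equations with gradient dependence. We refer to \cite{PolSurvey} for a survey that includes periodic equations, and to Vakulenko \cite{Vak} for systems with external sources. In these scalar examples the nonlinearity is designed for the purpose, and the conclusion concerns a particular orbit or invariant manifold.

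We show that for $N\geq2$ the translation operators have no further common property that is preserved under uniform limits on compact sets. From now on $N\geq2$, and $\Omega$ and $T$ are fixed. Let $\FF$ be the class of smooth $T$-periodic functions $f$ such that, for some $\kappa>0$,
\begin{equation}\label{classF}
f(t,x,u)=-\kappa u\quad\mbox{for all $t$ and all $(x,u)$ outside a compact subset of }\Omega\times\R.
\end{equation}
We also consider the forced equation
\begin{equation}\label{forced}
u_t=\Delta u+\lambda g(u)+h(t,x),\qquad u(\cdot,t)\in X,
\end{equation}
with translation operator $\Phi_T^{\lambda,h}$. Here $\lambda>0$, and $h$ belongs to the class $\HH$ of smooth $T$-periodic functions vanishing for $x$ outside a compact subset of $\Omega$. The function $g\in C^\infty(\R)$ is given, and we assume that
\begin{equation}\label{condg}
\sup g'<+\infty,\qquad g(0)=0,\qquad g'(0)<0,\qquad \lim_{|u|\to\infty}\frac{g(u)}{u}=-\omega\in(-\infty,0).
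\end{equation}
Thus the slopes of $g$ at zero and at infinity lie outside the spectrum $[0,+\infty)$ of $-\Delta$ on $\R^N$.

The first two theorems are the main results.

\begin{theorem}\label{T1}
Let $K\subset X$ be compact and let $P:K\to X$ be continuous. The following conditions are equivalent:

{\em (i)} $P$ is order-preserving;

{\em (ii)} for every $\varepsilon>0$ there is $f\in\FF$ such that the translation operator of \eqref{main} satisfies $\|\Phi_T(u)-P(u)\|<\varepsilon$ for all $u\in K$.
\end{theorem}

\noindent The nonlinearity need not be adapted to $P$. It is enough to choose the forcing term.

\begin{theorem}\label{T2}
Suppose that $g$ satisfies \eqref{condg} and is not monotone. Let $K\subset X$ be compact, let $P:K\to X$ be continuous and order-preserving, and let $\varepsilon>0$. Then for every sufficiently large $\lambda$ there is $h\in\HH$ such that
$$
\big\|\sqrt\lambda\,\Phi_T^{\lambda,h}\big(u/\sqrt\lambda\big)-P(u)\big\|<\varepsilon\quad\mbox{for all }u\in K.
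$$
\end{theorem}

\noindent For a dense class of smooth maps $P$ both approximations hold on bounded sets and with any number of derivatives (Theorem \ref{approx}). This has the following consequences for periodic solutions. An orbit of order $k$ is \emph{hyperbolic} if the spectrum of $D\Phi_T^k$ at its points misses the unit circle, and \emph{linearly stable} if this spectrum lies in the open unit disc.

\begin{theorem}\label{T3}
Suppose that $g$ satisfies \eqref{condg} and is not monotone.

{\em (i)} Let $F$ be a smooth diffeomorphism of a closed manifold $\MM$, let $r\geq1$ be an integer and let $\varepsilon>0$. For every sufficiently large $\lambda$ there are $h\in\HH$, a $C^r$ embedding $\iota:\MM\to X$ and a diffeomorphism $\widetilde F$, $\varepsilon$-close to $F$ in $C^r$, such that $\Phi_T^{\lambda,h}\circ\iota=\iota\circ\widetilde F$.

{\em (ii)} Let $k_1,\ldots,k_m$ be positive integers. For every sufficiently large $\lambda$ there is $h\in\HH$ such that \eqref{forced} has $m$ distinct linearly stable periodic orbits of orders $k_1,\ldots,k_m$.
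\end{theorem}

\begin{theorem}\label{T4}
Let $n_1,n_2,\ldots$ be nonnegative integers, all but finitely many equal to zero. There is $f\in\FF$ such that all periodic orbits of \eqref{main} are hyperbolic and, for each $k$, exactly $n_k$ of them have order $k$, if and only if the following conditions hold:

{\em (a)} $n_1$ is odd;

{\em (b)} if $k>1$ and $n_k$ is odd, then $k$ is even and $n_{k/2}>0$;

{\em (c)} if $n_1=1$, then $n_k=0$ for all $k>1$.
\end{theorem}

\begin{remark}\label{rem}$\mbox{ }$

(a) Theorem \ref{T1} is false for $N=1$. Let $K=\{0,u\}$, where $u$ changes sign once. Every map on $K$ is order-preserving, but $\Phi_T(u)-\Phi_T(0)$ changes sign at most once.

(b) Theorems \ref{T2} and \ref{T3} give a dichotomy for the class \eqref{condg}. If $g$ is monotone, then $g'\leq0$. In that case $\Phi_T^{\lambda,h}$ is nonexpansive and, by the strong maximum principle, has at most one periodic point. For every other $g$, forcing produces each structurally stable diffeomorphism up to topological conjugacy. Taking $F$ with a horseshoe, we get a single forcing with subharmonics of all orders. The proofs also cover the Nagumo nonlinearity $g(u)=u(1-u)(u-\theta)$, $0<\theta<1$ (Remark \ref{nagumo}).

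(c) The large parameter in Theorem \ref{T2} is needed, because $\Phi_T^{\lambda,h}$ has Lipschitz constant at most $\exp(\lambda T\sup g')$. On $\R^N$ it can be moved into the period by rescaling $t$ and $x$. Thus Theorem \ref{T3} holds for $u_t=\Delta u+g(u)+h(t,x)$ on $\R^N$ with any sufficiently long period. We make no claim about short periods.

(d) For $\Omega=\R^N$ every $f\in\FF$ satisfies the hypotheses of \cite[Theorem 1.1]{CL}. The periodic solutions considered here decay exponentially in $x$, by comparison, so they lie in the Sobolev spaces used there. Conditions (a) and (b) of Theorem \ref{T4} are the classical relations between indices of iterates \cite{CMY,Franks}, and (c) comes from the order. The new assertion is that there are no other restrictions.
\end{remark}

The proof goes through the cubic equations $z_t=\Delta z+a(t,x)+b(t,x)z-d(t)z^3$. Strong reaction terms acting for a short time perform pointwise operations, as in the theory of multiplicative controls \cite{Khapalov,DPU}. Strong absorption confines diffusion to prescribed open sets. For $N\geq2$ any number of disjoint connected open sets can each come close to every point. This lets us carry the values of $z$ at finitely many points to all other places without mixing them, and it is the only use of the dimension. Together these operations evaluate neural networks with nonnegative weights, which are known to approximate monotone functions \cite{DV,MR}. To obtain the cubic equations from a fixed $g$ we average a rapidly oscillating forcing, in the spirit of the convexification method of control theory \cite{AS}. Finally, arbitrary maps are embedded in order-preserving ones by an idea of Smale \cite{Smale}.

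Section 2 fixes the notation and recalls facts on periodic orbits. Section 3 contains the convergence results for parabolic equations. In Section 4 we study the translation operators of cubic equations, and in Section 5 we derive the approximation principle for \eqref{main} and \eqref{forced}. The four theorems are deduced from it in Section 6.

\section{Preliminaries}

\noindent{\bf Notation}. $B_\rho$ is the closed ball of radius $\rho$ centred at $0$. The space $\R^n$ is ordered coordinatewise. Composition of maps is often written by juxtaposition. A map is \emph{compact} if it sends bounded sets to relatively compact sets.

A \emph{subdomain} of $\Omega$ is a bounded open set $D$ with smooth boundary and $\overline D\subset\Omega$. It need not be connected. We regard $X_D:=C_0(D)$ as a subspace of $X$. If $D$ is a subdomain or $D=\Omega$, then $S_D(t)$ is the Dirichlet heat semigroup of $D$ and $p_D(t,x,y)$ is its kernel. We apply $S_D(t)$ to a bounded function on $\Omega$ by restricting the function to $D$ and extending the result by zero. For $t>0$ the kernel is bounded and continuous on $\overline D\times\overline D$. It is positive if $x$ and $y$ lie in the same component of $D$, and zero otherwise.

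\medskip
\noindent{\bf Smooth maps}. For Banach spaces $Y,Z$ let $\CC=\CC(Y,Z)$ be the space of $C^\infty$ maps $Q:Y\to Z$ for which all the seminorms
$$
\|Q\|_{r,\rho}:=\max_{0\leq k\leq r}\ \sup_{u\in B_\rho}\|D^kQ(u)\|
$$
are finite. They define a metrizable topology in which composition is continuous. We say that $Q_n\to Q$ \emph{boundedly} if $(Q_n)$ is bounded in $\CC$ and converges pointwise to $Q\in\CC$.

\begin{lemma}\label{conv}
Suppose that $Q_n\to Q$ boundedly.

{\em (i)} If the convergence is uniform on bounded sets, then $Q_n\to Q$ in $\CC$.

{\em (ii)} If $\Psi_n\to\Psi$ in $\CC$ and $\Psi$ is compact, then $Q_n\Psi_n\to Q\Psi$ in $\CC$.
\end{lemma}
\noindent{\bf Proof:} For a smooth map $V$ and $0<\theta\leq1$, Taylor's formula gives
$$
\sup_{B_\rho}\|DV\|\leq\frac2\theta\sup_{B_{\rho+1}}\|V\|+\theta\sup_{B_{\rho+1}}\|D^2V\|.
$$
Applying this successively to $V=D^k(Q_n-Q)$, $k=0,1,\ldots$, we get (i). The maps $Q_n$ have a common Lipschitz constant on each ball, so they converge uniformly on compact sets. Hence (ii) follows from (i). \hfill$\square$

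\medskip
\noindent{\bf Periodic orbits}. We use three standard facts.

(P1) Let $G:\R^n\to\R^n$ be continuous and bounded. A \emph{periodic $\varepsilon$-chain} is a periodic sequence $(\xi_i)$ with $|\xi_{i+1}-G(\xi_i)|<\varepsilon$. The chain recurrent set $\CR(G)$ consists of the points that lie on a periodic $\varepsilon$-chain for every $\varepsilon>0$. It is compact, $G(\CR(G))=\CR(G)$, and the chains through its points can be chosen inside it \cite[Ch.~V]{BC}. By compactness, a given neighbourhood of $\CR(G)$ contains all periodic $\varepsilon$-chains when $\varepsilon$ is small. If $n=1$ and $G$ is nondecreasing, then $\CR(G)$ is the set of fixed points.

(P2) A hyperbolic periodic orbit of a smooth map $P:X\to X$ has a bounded neighbourhood $U$ with the following property. Every map sufficiently $C^1$-close to $P$ on $U$ has exactly one periodic orbit contained in $U$, and this orbit is hyperbolic and has the same order. This follows from the implicit function theorem for the equation $u_{i+1}-P(u_i)=0$ in $\ell^\infty(\mathbb Z,X)$. Invertibility of $P$ is not required.

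(P3) Let $\Phi=A+C$ be smooth, where $A$ is linear with $\|A\|<1$ and $C$ has relatively compact range. The fixed point index of $\Phi$ on a large ball is $1$. Its index at a hyperbolic fixed point is $(-1)^m$, where $m$ is the total algebraic multiplicity of the real eigenvalues of the derivative that exceed $1$. See \cite{Akhmerov}.

\section{Continuity and averaging for the parabolic equation}

Let $D$ be a subdomain or $D=\Omega$. We call $f:(0,\tau)\times D\times\R\to\R$ \emph{regular} if it is measurable in $(t,x)$ and smooth in $z$, each $\partial_z^kf$, $k\geq0$, is bounded for bounded $z$, the derivative $\partial_zf$ is bounded above, and $f(t,x,0)=0$ for large $|x|$. Then for $u\in X$ the equation
\begin{equation}\label{duhamel}
z(t)=S_D(t)u+\int_0^tS_D(t-s)f(s,\cdot,z(s))\d s
\end{equation}
has a unique bounded solution on $(0,\tau]$. Its \emph{time-$t$ map} $\Phi_t^{f,D}:u\mapsto z(t)$ is a smooth order-preserving map from $X$ to $X_D$. If $D$ is bounded, parabolic regularity shows that $\Phi_t^{f,D}$ is compact and depends continuously on $t>0$, uniformly on bounded sets. The next lemma shows in particular that $\Phi_t^{f,D}\in\CC$.

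\begin{lemma}\label{bounds}
Let $\rho,C>0$ and $M:=(\rho+C\tau)e^{C\tau}+1$. Suppose that $f$ is regular and that, for $|z|\leq M$,
$$
|f(t,x,0)|\leq C,\qquad \partial_zf\leq C-c(x),\qquad|\partial_z^kf|\leq C_k(1+c(x))\quad(k\geq2),
$$
where $c\geq0$ is bounded. Then solutions starting in $B_\rho$ satisfy $|z|<M$, and $\|\Phi_t^{f,D}\|_{r,\rho}$, $0<t\leq\tau$, is bounded by a constant depending only on $r,\rho,\tau,C,C_2,\ldots,C_r$. The same bounds hold if $\Delta$ is replaced by $\theta\Delta$ with $\theta>0$.
\end{lemma}
\noindent{\bf Proof:} As long as $|z|\leq M$, the function $z$ solves a linear equation with potential at most $C$ and source bounded by $C$. The maximum principle gives $|z|\leq M-1$. Likewise, its first derivative with respect to $u$ has norm at most $e^{Ct}$. A derivative $v$ of order $k\geq2$, evaluated on unit vectors, satisfies
$$
v_t=\Delta v+\partial_zf(t,x,z)v+q,\qquad v(0)=0,
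$$
where $q$ is a sum of products of some $\partial_z^jf$, $2\leq j\leq k$, and derivatives of lower order. By induction $|q|\leq A(1+c)$, with $A$ depending only on the listed quantities. The function $Ae^{(C+1)t}$ is then a supersolution for $\pm v$. \hfill$\square$

\medskip
The following averaging principle allows the coefficients to oscillate in both variables.

\begin{lemma}\label{averaging}
Let $f_n$ and $f$ be regular, with bounds independent of $n$, and let $f_n=f$ for $x$ outside a fixed bounded set. If $f_n(\cdot,\cdot,z)\to f(\cdot,\cdot,z)$ weakly$^*$ in $L^\infty$ for every $z\in\R$, then $\Phi_\tau^{f_n,D}\to\Phi_\tau^{f,D}$ in $\CC$.
\end{lemma}
\noindent{\bf Proof:} By Lemmas \ref{bounds} and \ref{conv}(i) it suffices to prove uniform convergence on bounded sets. Let $(u_n)$ be bounded in $X$, and let $z_n$ and $\tilde z_n$ be the solutions starting from $u_n$ with nonlinearities $f$ and $f_n$, respectively. They are uniformly bounded. It is enough to show that every subsequence has a further subsequence along which $\tilde z_n(\tau)-z_n(\tau)\to0$.

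By interior estimates we may assume that $z_n$ converges pointwise in $(0,\tau)\times D$ to a bounded function $z$. The functions $q_n:=(f_n-f)(\cdot,\cdot,z_n)$ are uniformly bounded and vanish outside a fixed bounded cylinder $Z$. They tend to zero weakly$^*$. Indeed, the common Lipschitz bound allows us to replace $z_n$ by $z$, and then $z$ by a function with finitely many values, for which the hypothesis applies.

For $p>N+2$ the operator $q\mapsto\int_0^tS_D(t-s)q(s)\d s$ is compact from $L^p(Z)$ to $C([0,\tau],X_D)$, by the H\"older estimates for the heat equation and the Gaussian bound for $p_D$. So it sends $q_n$ to a sequence tending to zero in norm. Now \eqref{duhamel} gives
$$
\|\tilde z_n(t)-z_n(t)\|\leq o(1)+C\int_0^t\|\tilde z_n(s)-z_n(s)\|\d s,
$$
and Gronwall's inequality completes the proof. \hfill$\square$

\medskip
Next we show that strong absorption outside a subdomain imposes the Dirichlet condition on its boundary.

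\begin{lemma}\label{walls}
Let $D$ be a subdomain, let $f$ be regular on $D$, let $f_n$ be regular on $\Omega$, and let $\kappa_n\to+\infty$. Suppose that for every $M>0$ the following holds in the range $|z|\leq M$.

{\em (a)} For $x\in D$ and each $k\geq0$, $\partial_z^kf_n\to\partial_z^kf$ uniformly.

{\em (b)} For $x\notin D$ and large $n$ one has $f_n(t,x,0)=0$, $\partial_zf_n\leq-\kappa_n$ and $|\partial_z^kf_n|\leq C_{k,M}\,\kappa_n$ for $k\geq2$.

\noindent Then $\Phi_\tau^{f_n,\Omega}\to\Phi_\tau^{f,D}$ in $\CC(X,X)$.
\end{lemma}
\noindent{\bf Proof:} For given $r$ and $\rho$ and large $n$, Lemma \ref{bounds} applies with $c=\kappa_n\mathbf 1_{\Omega\setminus D}$ and constants independent of $n$. Hence it is again enough to prove uniform convergence on $B_\rho$.

Let $z_n$ and $z$ be the two solutions starting from $u\in B_\rho$. Then
$$
\partial_tz_n=\Delta z_n-c_n(t,x)z_n+\mathbf 1_Df_n(t,x,z_n),
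$$
where $c_n$ is bounded, $c_n=0$ in $D$ and $c_n\geq\kappa_n$ outside $D$. Let $U_n(t,s)$ be the evolution operator of $\Delta-c_n$ in $\Omega$. Let $W$ be Brownian motion with generator $\Delta$ and let $t_D$ be its exit time from $D$. In the Feynman--Kac formula for $U_n(t,s)$, the paths that stay in $D$ contribute exactly $S_D(t-s)$. Therefore, in the operator norm of $L^\infty$,
$$
\|U_n(t,s)-S_D(t-s)\|\leq\eta_n(t-s),
$$
where
$$
\eta_n(t):=\sup_x\mathbb E_x\Big[\exp\Big(-\kappa_n\int_0^t\mathbf 1_{\R^N\setminus D}(W_s)\d s\Big);\ t_D\leq t\Big]\leq1.
$$

We claim that $\eta_n(t)\to0$ for each $t>0$. There is an open truncated cone $\Gamma$ with vertex $0$ such that every point of $\R^N\setminus D$ is the vertex of a congruent cone contained in $\R^N\setminus D$. For $0<\theta<t$, the strong Markov property at $t_D$ gives
$$
\eta_n(t)\leq\sup_x\mathbb P_x(t-\theta<t_D\leq t)+\mathbb E_0\exp\Big(-\kappa_n\int_0^\theta\mathbf 1_\Gamma(W_s)\d s\Big).
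$$
By the zero-one law, a path from $0$ almost surely enters $\Gamma$ before time $\theta$. So the second term tends to zero as $n\to\infty$. The first term equals $\|S_D(t-\theta)1-S_D(t)1\|$ and is small for small $\theta$. This proves the claim.

Comparing the Duhamel formulas for $z_n$ and $z$, we obtain
$$
\|z_n(t)-z(t)\|\leq\rho\,\eta_n(t)+C\int_0^\tau\eta_n(s)\d s+o(1)+C\int_0^t\|z_n(s)-z(s)\|\d s,
$$
uniformly in $u\in B_\rho$. The assertion follows from Gronwall's inequality and dominated convergence. \hfill$\square$

\section{Translation operators of cubic equations}

In this section $D$ is a fixed connected subdomain. A \emph{cubic equation} is an equation
\begin{equation}\label{cubic}
z_t=\Delta z+a(t,x)+b(t,x)z-d(t)z^3\ \mbox{ in }D,\qquad z=0\ \mbox{ on }\partial D,
\end{equation}
with bounded measurable coefficients and $d\geq0$. For $s>0$ let $\RR_s$ be the closure in $\CC(X,X_D)$ of the set of time-$s$ maps of cubic equations. All elements of $\RR_s$ are compact.

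Let $\tau\geq0$. We call $Q\in\CC(X_D,X_D)$ \emph{$\tau$-realizable} if
$$
Q\Psi\in\RR_{s+\tau}\quad\mbox{for all }s>0\mbox{ and }\Psi\in\RR_s.
$$
By continuity of composition, it suffices to check this when $\Psi$ is the time-$s$ map of a cubic equation. Put $\sigma(z):=z/\sqrt{1+z^2}$.

\begin{lemma}\label{gates}$\mbox{ }$

{\em (i)} The composition of a $\tau$-realizable and a $\tau'$-realizable map is $(\tau+\tau')$-realizable.

{\em (ii)} If $Q_n$ are $\tau$-realizable and $Q_n\to Q$ boundedly, then $Q$ is $\tau$-realizable.

{\em (iii)} If $\tau>0$ and $D'$ is $D$ or a subdomain of $D$, then $S_{D'}(\tau)$ is $\tau$-realizable.

{\em (iv)} The maps $u\mapsto u+a$ with $a\in X_D$, $u\mapsto mu$ with $0\leq m\in C(\overline D)$, and $\Sigma:u\mapsto\sigma\circ u$ are $0$-realizable.
\end{lemma}
\noindent{\bf Proof:} Part (i) is immediate, and (ii) follows from Lemma \ref{conv}(ii).

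Two cubic equations run one after the other form a cubic equation. So the time-$\tau$ map of a cubic equation, and in particular $S_D(\tau)$, is $\tau$-realizable. To get (iii), take $a=d=0$ and $b=-n\mathbf 1_{D\setminus D'}$, and use (ii) and Lemma \ref{walls} with $(D,D')$ in place of $(\Omega,D)$.

For (iv), let $J$ be the time-one map of the ordinary differential equation $\dot z=V(z):=a+bz-dz^3$ in $X_D$, where $a\in X_D$, $b\in C(\overline D)$ and $d\geq0$ is constant. Let $J_\theta$ be the time-$\theta$ map of the cubic equation $z_t=\Delta z+\theta^{-1}V(z)$. It is also the time-one map of $z_t=\theta\Delta z+V(z)$, so the family $(J_\theta)$ is bounded in $\CC$ by Lemma \ref{bounds}. As $\theta\to0$, the operators $S_D(\theta t)$ tend strongly to the identity of $X_D$, uniformly for $t\in[0,1]$. Duhamel's formula and Gronwall's inequality show that $J_\theta\to J$ boundedly.

If $\Psi_t$ are the time-$t$ maps of a cubic equation, then $J_\theta\Psi_{s-\theta}\in\RR_s$. By Lemma \ref{conv}, $\Psi_{s-\theta}\to\Psi_s$ and $J_\theta\Psi_{s-\theta}\to J\Psi_s$ in $\CC$. Thus $J$ is $0$-realizable. The choices $V(z)=a$, $V(z)=z\log(m+\varepsilon)$ and $V(z)=-z^3/2$ give the maps $u+a$, $(m+\varepsilon)u$ and $\Sigma u$. It remains to let $\varepsilon\to0$. \hfill$\square$

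\medskip
The next lemma is the place where $N\geq2$ is needed.

\begin{lemma}\label{linear}
Let $x_1,\ldots,x_n\in D$ be distinct and let $e_1,\ldots,e_n\in X_D$ be nonnegative. Then the operator $Lu:=\sum_ju(x_j)e_j$ is $\tau$-realizable for every $\tau>0$.
\end{lemma}
\noindent{\bf Proof:} Let $D'$ be $D$ or a subdomain of $D$. For finitely many points $y_i\in D'$, numbers $c_i\geq0$ and $s>0$, the operator
\begin{equation}\label{sample}
u\mapsto\sum_ic_i\,u(y_i)\,p_{D'}(s,\cdot,y_i)
\end{equation}
is $s$-realizable. Indeed, let $m_\varepsilon:=\sum_ic_i\zeta_\varepsilon(\cdot-y_i)$, where $\zeta_\varepsilon\geq0$ is a mollifier. The operators $u\mapsto S_{D'}(s)(m_\varepsilon u)$ are $s$-realizable, have norms at most $\sup p_{D'}(s,\cdot,\cdot)\sum_ic_i$, and converge pointwise to \eqref{sample}.

Fix $\varepsilon>0$ and choose $s\in(0,\tau)$ with $\|S_D(s)e_j-e_j\|<\varepsilon$ for all $j$. Approximating $\int p_D(s,\cdot,y)e_j(y)\d y$ by Riemann sums, we find finitely many $c_{jk}\geq0$ and $y_{jk}\in D$ such that
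$$
\tilde e_j:=\sum_kc_{jk}\,p_D(s,\cdot,y_{jk})\quad\mbox{satisfies}\quad\|\tilde e_j-e_j\|<\varepsilon.
$$
After a small displacement of the $y_{jk}$, all the points $x_j$ and $y_{jk}$ are distinct.

There are connected subdomains $D_1,\ldots,D_n$ of $D$ with disjoint closures such that $D_j$ contains $x_j$ and all the $y_{jk}$. To see this, take $n$ disjoint closed balls in $D$ and mark the required number of interior points in each. Since $D$ is connected and $N\geq2$, compactly supported diffeomorphisms of $D$ act transitively on ordered tuples of distinct points. One of them takes the marked points to the prescribed ones, and we let $D_j$ be the image of the $j$-th open ball.

Put $D':=D_1\cup\dots\cup D_n$ and
$$
L_1u:=\sum_ju(x_j)\,p_{D'}(\tau-s,\cdot,x_j),\qquad
L_2v:=\sum_{j,k}\frac{c_{jk}\,v(y_{jk})}{p_{D'}(\tau-s,y_{jk},x_j)}\,p_D(s,\cdot,y_{jk}).
$$
The number $p_{D'}(\tau-s,y_{jk},x_i)$ is positive for $i=j$ and zero for $i\neq j$. Hence both operators have the form \eqref{sample}, and $L_2L_1u=\sum_ju(x_j)\tilde e_j$. So $L_2L_1$ is $\tau$-realizable and $\|L_2L_1-L\|\leq n\varepsilon$. Apply Lemma \ref{gates}(ii). \hfill$\square$

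\medskip
A \emph{network} is a map $A_3\sigma A_2\sigma A_1\sigma A_0$, where the $A_i$ are affine maps between Euclidean spaces whose matrices have nonnegative entries, and $\sigma$ acts on each coordinate. The uniform approximation in the next proof adapts the threshold construction of Mikulincer and Reichman \cite{MR}.

\begin{lemma}\label{networks}
Every bounded smooth order-preserving map $G:\R^n\to\R^m$ is a limit of networks in $\CC(\R^n,\R^m)$.
\end{lemma}
\noindent{\bf Proof:} Networks with a common input can be placed side by side. So we may assume $m=1$, and the scalar networks form a convex cone. This cone contains the constants and is invariant under translations of the argument. We may also assume $0\leq G\leq1$.

Fix a closed cube $Z$ and an integer $l\geq1$. For $1\leq k\leq l$ put
$$
Z_k^+:=Z\cap\{G\geq k/l\},\qquad Z_k^-:=Z\cap\{G\leq(k-1)/l\}.
$$
The open orthants $\{\xi:\xi_j>p_j\mbox{ for all }j\}$ with $G(p)>(k-1)/l$ cover $Z_k^+$. Choose a finite subcover, with vertices $p^i$. By monotonicity the closures of these orthants do not meet $Z_k^-$. Therefore $\max_i\min_j(\xi_j-p^i_j)$ has a positive lower bound on $Z_k^+$ and a negative upper bound on $Z_k^-$. With $H(s):=(1+\sigma(\nu s))/2$, the network
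$$
N_k(\xi):=H\Big(-\tfrac12+\sum_iH\Big(\tfrac12-n+\sum_{j=1}^nH(\xi_j-p_j^i)\Big)\Big)
$$
has values in $[0,1]$. As $\nu\to+\infty$, it tends uniformly to $1$ on $Z_k^+$ and to $0$ on $Z_k^-$. For large $\nu$ we get $|l^{-1}\sum_kN_k-G|\leq2/l$ on $Z$. Thus $G$ is a locally uniform limit of networks $G_i$.

Let $\zeta_\varepsilon\geq0$ be a compactly supported mollifier. The Riemann sums for $G_i*\zeta_\varepsilon$ are networks and converge in $\CC$. Moreover, $G_i*\zeta_\varepsilon\to G*\zeta_\varepsilon$ in $\CC$ as $i\to\infty$, and $G*\zeta_\varepsilon\to G$ in $\CC$ as $\varepsilon\to0$. \hfill$\square$

\medskip
We call $P:X\to X$ \emph{elementary} if $P=EGR$, where $G:\R^n\to\R^m$ is bounded, smooth and order-preserving, and
\begin{equation}\label{elem}
Ru=\Big(\int_\Omega\psi_ju\d x\Big)_{j=1}^n,\qquad E\xi=\sum_{i=1}^m\xi_ie_i,\qquad 0\leq\psi_j,e_i\in C_c(\Omega).
\end{equation}

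\begin{proposition}\label{cubicdense}
Let $P$ be elementary, with the supports of all $\psi_j$ and $e_i$ contained in $D$, and let $\tau,\gamma>0$. Then $P$ is a limit in $\CC$ of time-$\tau$ maps of cubic equations with $d\equiv\gamma$ and $a\in C_c^\infty((0,\tau)\times D)$.
\end{proposition}
\noindent{\bf Proof:} We first show that $P|_{X_D}$ is $t$-realizable for every $t>0$. Replace the integrals in $R$ by Riemann sums, absorb their nonnegative weights into $G$, and approximate the new $G$ by networks. By Lemma \ref{gates}(ii) we may thus assume that $R$ is evaluation at finitely many distinct points of $D$ and that $G=A_3\sigma A_2\sigma A_1\sigma A_0$.

Let $\R^{k_i}$ be the domain of $A_i$, $i=1,2,3$. Choose $k_i$ distinct points of $D$ and let $R_i:X_D\to\R^{k_i}$ be evaluation at them. Choose $E_i:\R^{k_i}\to X_D$ of the form \eqref{elem} with $R_iE_i=\id$. Then $R_i\Sigma E_i=\sigma$, and so
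$$
EGR=(EA_3R_3)\,\Sigma\,(E_3A_2R_2)\,\Sigma\,(E_2A_1R_1)\,\Sigma\,(E_1A_0R).
$$
Each bracket is an operator from Lemma \ref{linear} followed by the addition of an element of $X_D$. Hence each is $(t/4)$-realizable, and $EGR$ is $t$-realizable.

Return to the original $P$. For $0<s<\tau$ we have $S_D(s)\in\RR_s$, and therefore $PS_D(s)\in\RR_\tau$. The heat kernel is symmetric and $S_D(s)\psi_j\to\psi_j$ in $L^1$, so $RS_D(s)\to R$ in operator norm. Thus
\begin{equation}\label{PS}
PS_D(s)\to P\quad\mbox{in }\CC\mbox{ as }s\to0^+,
\end{equation}
and $P\in\RR_\tau$.

By Lemma \ref{averaging}, the approximating equations may be taken with $a\in C_c^\infty((0,\tau)\times D)$ and with $d$ smooth and positive on $[0,\tau]$, $d(0)=d(\tau)=\gamma$. Put $\beta(t):=(d(t)/\gamma)^{1/2}$. Then $\tilde z:=\beta z$ solves \eqref{cubic} with coefficients $\beta a$, $b+\beta'/\beta$ and $\gamma$. The time-$\tau$ map is unchanged, since $\beta(0)=\beta(\tau)=1$. \hfill$\square$

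\section{Approximation principle}

To produce a cubic term from $g$, we need an average of translates of $g$ whose linear and quadratic terms cancel.

\begin{lemma}\label{measure}
If $g$ satisfies \eqref{condg} and is not monotone, then there is a finitely supported probability measure $\mu^0$ on $\R$ such that
$$
\int g'\d\mu^0=\int g''\d\mu^0=0,\qquad\int g'''\d\mu^0<0.
$$
\end{lemma}
\noindent{\bf Proof:} It suffices to show that $(0,0,-1)$ is a finite nonnegative combination of the vectors $(g'(y),g''(y),g'''(y))$. If it is not, separation from this convex cone in $\R^3$ gives $(c_1,c_2,c_3)\neq0$ with $c_3\geq0$ and
\begin{equation}\label{sep}
c_1g'+c_2g''+c_3g'''\geq0\quad\mbox{on }\R.
\end{equation}
Take $0\leq\zeta\in C_c^\infty(\R)$ with integral $1$. As $l\to+\infty$, $g(ls)/l\to-\omega s$ locally uniformly. Hence
$$
\int g^{(k)}(ls)\zeta(s)\d s=(-l)^{-k}\int g(ls)\zeta^{(k)}(s)\d s
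$$
tends to $-\omega$ for $k=1$ and to $0$ for $k=2,3$. So \eqref{sep} implies $c_1\leq0$.

The function $p:=g'$ is positive somewhere, and by \eqref{condg} it takes negative values arbitrarily far in both directions. Thus $p>0$ on a bounded open interval $I$ and $p=0$ at its ends. On $I$ we have $c_3p''+c_2p'\geq-c_1p\geq0$. If $c_3>0$, the maximum principle gives $p\leq0$ on $I$. If $c_3=0\neq c_2$, then $p$ is monotone on $I$. If $c_2=c_3=0$, then $c_1<0$ and $p\leq0$. Each case is a contradiction. \hfill$\square$

\begin{remark}\label{nagumo}
The limit in \eqref{condg} is used only in this lemma. For the Nagumo nonlinearity one takes $\mu^0$ with equal masses at the two zeros of $g'$.
\end{remark}

\begin{theorem}\label{approx}
Let $P$ be elementary, $r\geq0$, $\rho>\sup_{u\in X}\|P(u)\|$ and $\varepsilon>0$.

{\em (i)} There is $f\in\FF$ such that $\|\Phi_T-P\|_{r,\rho}<\varepsilon$ and all periodic points of $\Phi_T$ lie in $B_\rho$.

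{\em (ii)} If $g$ satisfies \eqref{condg} and is not monotone, then for every sufficiently large $\lambda$ there is $h\in\HH$ such that
$$
\big\|\sqrt\lambda\,\Phi_T^{\lambda,h}\big(\cdot/\sqrt\lambda\big)-P\big\|_{r,\rho}<\varepsilon.
$$
\end{theorem}
\noindent{\bf Proof:} Fix a connected subdomain $D$ containing the supports of the $\psi_j$ and $e_i$.

(i) Let $\Theta$ be the time-$s$ map of $z_t=\Delta z-d_0z^3$ in $D$. By \eqref{PS} and Lemma \ref{averaging}, we can choose $s\in(0,T)$ and then $d_0\in(0,1)$ so that $\|P\Theta-P\|_{r,\rho}<\varepsilon$. Comparison with $(2d_0t)^{-1/2}$ shows that $\Theta(X)$ is bounded. By Proposition \ref{cubicdense} there is a time-$(T-s)$ map $\Psi'$, with $d\equiv1$, so close to $P$ that $\Psi:=\Psi'\Theta$ satisfies
\begin{equation}\label{Psi}
\|\Psi-P\|_{r,\rho}<\varepsilon,\qquad\sup_{u\in X}\|\Psi(u)\|<\rho.
\end{equation}
The map $\Psi$ is the time-$T$ map of a cubic equation with $d\geq d_0$. Its nonlinearity $f_0$ therefore satisfies, for some $M>\rho$,
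\begin{equation}\label{sign}
zf_0(t,x,z)<0\quad\mbox{for }|z|\geq M.
\end{equation}

Extend $f_0$ by $-\kappa z$ for $x\notin D$ and $T$-periodically in $t$. Mollify the result in $(t,x)$ and call it $f_1$. This function is smooth, satisfies \eqref{sign}, and equals $-\kappa z$ for $x$ outside a compact subset of $\Omega$. By Lemmas \ref{walls} and \ref{averaging}, its time-$T$ map is as close to $\Psi$ in $\|\cdot\|_{r,M}$ as we wish, if $\kappa$ is large and then the mollification is fine. Finally put
$$
f:=\chi(z)f_1-(1-\chi(z))\kappa z,
$$
where $\chi\in C_c^\infty(\R)$, $0\leq\chi\leq1$ and $\chi=1$ near $[-M,M]$. Then $f\in\FF$ and $f$ satisfies \eqref{sign}. Solutions starting in $B_M$ stay there, so $f$ and $f_1$ have the same time-$T$ map on $B_M$. In view of \eqref{Psi}, we can arrange that $\|\Phi_T-P\|_{r,\rho}<\varepsilon$ and $\Phi_T(B_M)\subset B_\rho$.

The modulus of a nonzero periodic solution attains its maximum at a point of $\Omega\times\R$, and the equation gives $uf(t,x,u)\geq0$ there. By \eqref{sign} this maximum is less than $M$. So all periodic points lie in $B_M$, and hence in $\Phi_T(B_M)\subset B_\rho$.

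(ii) Take $\mu^0$ from Lemma \ref{measure} and put $\gamma:=-\frac16\int g'''\d\mu^0>0$. By Proposition \ref{cubicdense} there is $f_0=a+bz-\gamma z^3$, with $a\in C_c^\infty((0,T)\times D)$, such that $\|\Phi_T^{f_0,D}-P\|_{r,\rho}<\varepsilon$.

Fix $y_+$ with $g'(y_+)>0$. For $x\in D$ let $y_*(t,x):=y_+$ if $b(t,x)\geq0$, and $y_*(t,x):=0$ otherwise. For large $\lambda$ the function $\theta:=b/(\lambda g'(y_*))$ takes values in $[0,1]$. Define probability measures by
$$
\mu_{t,x}:=(1-\theta)\mu^0+\theta\,\delta_{y_*}\ \mbox{ for }x\in D,\qquad\mu_{t,x}:=\delta_0\ \mbox{ for }x\notin D,
$$
and consider the regular nonlinearity
$$
f_\lambda(t,x,z):=a(t,x)+\lambda^{3/2}\int\big(g(y+\lambda^{-1/2}z)-g(y)\big)\d\mu_{t,x}(y).
$$
Since $\theta=O(1/\lambda)$, Taylor's formula gives, for $x\in D$ and bounded $z$,
$$
f_\lambda=a+(1-\theta)\big(-\gamma z^3+O(\lambda^{-1/2})\big)+\lambda\theta\big(g'(y_*)z+O(\lambda^{-1/2})\big)=f_0+O(\lambda^{-1/2}),
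$$
and the same estimate holds for every $z$-derivative. For $x\notin D$ we have $f_\lambda=\lambda^{3/2}g(\lambda^{-1/2}z)$, which satisfies condition (b) of Lemma \ref{walls} with $\kappa=\lambda|g'(0)|/2$. That lemma yields
\begin{equation}\label{relaxed}
\|\Phi_T^{f_\lambda,\Omega}-P\|_{r,\rho}<\varepsilon\quad\mbox{for all large }\lambda.
\end{equation}

Fix such a $\lambda$. All the measures $\mu_{t,x}$ are supported in one finite set $Y$. There are uniformly bounded $w_n\in C_c^\infty((0,T)\times D)$ such that, for every continuous $\phi$,
\begin{equation}\label{young}
\phi(w_n(t,x))\to\int\phi\d\mu_{t,x}\quad\mbox{weakly$^*$ in }L^\infty.
\end{equation}
Indeed, divide $(0,T)\times D$ into cells of diameter less than $1/n$. Split each cell $Z$ into sets of measure $\int_Z\mu_{t,x}(\{y\})\d t\d x$, $y\in Y$, and assign the value $y$ on the corresponding set. Then approximate this function within $1/n$ in $L^1$ by a test function with the same bound.

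Now define
$$
h_n:=\partial_tw_n-\Delta w_n-\lambda g(w_n)+\lambda^{-1/2}a.
$$
Since $g(0)=0$, this function has compact support in $(0,T)\times D$, and its periodic extension belongs to $\HH$. A function $u=w_n+\lambda^{-1/2}z$ solves \eqref{forced} on $(0,T)$ with $h=h_n$ exactly when
\begin{equation}\label{osc}
z_t=\Delta z+a+\lambda^{3/2}\big(g(w_n+\lambda^{-1/2}z)-g(w_n)\big).
\end{equation}
As $w_n$ vanishes at $t=0$ and $t=T$, the time-$T$ map of \eqref{osc} is $\sqrt\lambda\,\Phi_T^{\lambda,h_n}(\cdot/\sqrt\lambda)$. By \eqref{young} and Lemma \ref{averaging} it converges to $\Phi_T^{f_\lambda,\Omega}$ in $\CC$. In view of \eqref{relaxed}, we may take $h=h_n$ with $n$ large. \hfill$\square$

\section{Proofs of Theorems \ref{T1}--\ref{T4}}

We begin with two lemmas on elementary maps.

\begin{lemma}\label{density}
If $K\subset X$ is compact and $P:K\to X$ is continuous and order-preserving, then $P$ is a uniform limit on $K$ of elementary maps.
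\end{lemma}
\noindent{\bf Proof:} Let $\varepsilon>0$. The functions in $P(K)$ are equicontinuous and uniformly small outside a compact subset of $\Omega$. A partition of unity gives points $y_i$ and functions $0\leq e_i\in C_c(\Omega)$, $1\leq i\leq m$, such that $\sum_ie_i\leq1$ and
$$
\Big\|P(u)-\sum_iP_i(u)e_i\Big\|\leq\varepsilon\ \mbox{ on }K,\qquad\mbox{where }P_i(u):=P(u)(y_i).
$$

The set of pairs $(u,v)\in K\times K$ with $P_i(v)-P_i(u)\geq\varepsilon$ for some $i$ is compact. For such a pair the inequality $v\leq u$ fails. Hence there is $0\leq\psi\in C_c(\Omega)$ with $\int\psi(v-u)\d x>2\sup_K\|P\|$. By compactness, finitely many functions $\psi_j$ serve for all these pairs. With $R$ as in \eqref{elem} and $\ell(\xi):=\max(0,\xi_1,\ldots,\xi_n)$ we obtain
$$
P_i(v)-P_i(u)\leq\varepsilon+\ell(Rv-Ru)\quad\mbox{for all }u,v\in K\mbox{ and all }i.
$$
The function $G_i(\xi):=\max_{v\in K}\big(P_i(v)-\ell(Rv-\xi)\big)$ is Lipschitz, order-preserving and bounded above, and
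$$
P_i(u)\leq G_i(Ru)\leq P_i(u)+\varepsilon\quad\mbox{for }u\in K.
$$
Replace $G_i$ by $\max(G_i,\min_KP_i)$ and mollify it with an error at most $\varepsilon$. Then $EGR$ is elementary and differs from $P$ on $K$ by at most $3\varepsilon$. \hfill$\square$

\medskip
Fix a bounded odd smooth function $\varphi$ that is concave on $[0,+\infty)$ and satisfies $\varphi'>0$ and $\varphi(s)=s$ for $|s|\leq1$. For $L>1$ the map $L\varphi$ has exactly three fixed points $0$ and $\pm s_L$. They are hyperbolic, and $s_L>1$. Fix also $\chi_0\in C_c^\infty(-1,1)$ equal to $1$ near $0$.

Identify $\R^n$ with the hyperplane $\{\sum_i\xi_i=0\}$ of $\R^{n+1}$, and write $(y,s)$ for the point $y+s(1,\ldots,1)$. Taking $\psi_j$ and $e_j$ supported in the $j$-th of $n+1$ disjoint balls, we obtain operators $R:X\to\R^{n+1}$ and $E:\R^{n+1}\to X$ of the form \eqref{elem} with $RE=\id$. The following is a version for maps of the construction in \cite{Smale}.

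\begin{lemma}\label{lift}
Let $G:\R^n\to\R^n$ be smooth, with $G$ and $DG$ bounded, and put
$$
G_L(y,s):=\big(\chi_0(s)G(y),\,L\varphi(s)\big).
$$
Then $EG_LR$ is elementary for all large $L$.
\end{lemma}
\noindent{\bf Proof:} In the standard coordinates of $\R^{n+1}$, the second component contributes $L\varphi'(s)/(n+1)>0$ to every entry of the Jacobian matrix. The contribution of the first component is bounded and vanishes unless $|s|<1$, where $\varphi'=1$. So all entries are positive for large $L$. \hfill$\square$

\bigskip
\noindent{\bf Proof of Theorems \ref{T1} and \ref{T2}:} Translation operators are order-preserving by the comparison principle, and this property passes to limits. So (ii) implies (i) in Theorem \ref{T1}. The converse implication and Theorem \ref{T2} follow from Lemma \ref{density} and Theorem \ref{approx}, with $r=0$ and $\rho$ so large that also $K\subset B_\rho$. \hfill$\square$

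\bigskip
In the remaining proofs, $\vartheta:\R\to[0,1]$ is a smooth nondecreasing function equal to $0$ on $(-\infty,\frac14]$ and to $1$ on $[\frac34,+\infty)$, whose only fixed points are $0,\frac12,1$, and with $\vartheta'(\frac12)>1$.

\bigskip
\noindent{\bf Proof of Theorem \ref{T3}:} The map in Theorem \ref{approx}(ii) is conjugate to $\Phi_T^{\lambda,h}$ by a dilation. It therefore suffices to find an elementary $P$ such that every $\Phi$ close to $P$ in $\CC$ has the required property.

(i) Embed $\MM$ in $\R^n$ and let $\pi$ be a smooth retraction of a tubular neighbourhood onto $\MM$. Let $G$ be smooth, compactly supported and equal to $F\pi$ near $\MM$. Put $P:=EG_LR$, with $L$ to be chosen. We construct the invariant manifold by a graph transform.

Write $Ru=(y(u),s(u))$ and $X_0:=\{v\in X:s(v)=0\}$. For $(m,s,v)\in\MM\times\R\times X_0$, and for $u$ with $y(u)$ near $\MM$, define
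$$
I(m,s,v):=E(m,s)+v,\qquad J(u):=\big(\pi y(u),\,s(u),\,u-E(\pi y(u),s(u))\big).
$$
Then $IJ=\id$. For $|s|,\|v\|\leq\eta_0$, where $\eta_0\in(0,1)$ is small and independent of $L$, we have
$$
JPI(m,s,v)=\big(F\pi(m+y(v)),\,Ls,\,0\big).
$$
If $\Phi$ is close to $P$, then on this set $J\Phi I=(A,\,Ls+B,\,C)$, where $A$ is $C^{r+1}$-close to $F\pi(m+y(v))$ and the maps $B$ and $C$ are $C^{r+1}$-small.

For $0<\eta\leq\eta_0$ let $\Gamma$ be the set of maps $w=(\alpha,\beta):\MM\to\R\times X_0$ whose two components have $C^{r,1}$ norms at most $\eta$. By interpolation, $\Gamma$ is complete in the uniform metric. Put $F_w:=A\circ(\id,w)$. There is $C_0\geq1$, independent of $L$ and $\eta$, such that the following holds for small $\eta$ and for $\Phi$ sufficiently close to $P$. Each $F_w$ is a diffeomorphism $\varepsilon$-close to $F$ in $C^r$, right composition with $F_w^{\pm1}$ has norm at most $C_0$ on $C^{r,1}$, and the maps $w\mapsto F_w^{\pm1}$ are $C_0$-Lipschitz for the uniform metrics.

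Fix such an $\eta$, and fix $L\geq4C_0$ so large that Lemma \ref{lift} applies. Define
$$
\mathcal Tw:=\Big(L^{-1}\big(\alpha\circ F_w-B\circ(\id,w)\big),\ C\circ(\id,w)\circ F_w^{-1}\Big).
$$
The term $L^{-1}\alpha\circ F_w$ has $C^{r,1}$ norm at most $\eta/4$. As a function of $w$, it has Lipschitz constant at most $(1+C_0\eta)/L\leq1/2$ in the uniform metric. The norms and Lipschitz constants of the other terms tend to zero as $\Phi\to P$. Hence $\mathcal T$ is a contraction of $\Gamma$ for $\Phi$ close to $P$. Its fixed point satisfies
$$
J\Phi I\big(m,w(m)\big)=\big(F_w(m),\,w(F_w(m))\big).
$$
Applying $I$, we get $\Phi\iota=\iota F_w$ for $\iota:=I\circ(\id,w)$. For small $\eta$ the map $\iota$ is $C^1$-close to the embedding $m\mapsto E(m,0)$, so it is an embedding.

(ii) Let $\varpi$ be a permutation with cycles of lengths $k_1,\ldots,k_m$. Define $G$ by $G(\xi)_{\varpi(i)}:=\vartheta(\xi_i)$, and put $P:=EGR$ with $RE=\id$. This map is elementary, $P(e_i)=e_{\varpi(i)}$ and $DP(e_i)=0$. By (P2) these cycles persist for $\Phi$ close to $P$, and $\|D\Phi\|<1$ along the perturbed cycles. \hfill$\square$

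\bigskip
\noindent{\bf Proof of Theorem \ref{T4}:} \emph{Necessity.} Let $f\in\FF$. The function $q:=f+\kappa u$ is bounded and has compact support in $x$. By Duhamel's formula and the compactness used in Lemma \ref{averaging},
\begin{equation}\label{split}
\Phi_T=A+C,\qquad A:=e^{-\kappa T}S_\Omega(T),\qquad C(X)\mbox{ relatively compact}.
\end{equation}
Every iterate of $\Phi_T$ has a decomposition of the same kind, so (P3) applies to it.

Let $O$ be an orbit of order $k$ and let $\epsilon_O=\pm1$ be the index of $\Phi_T^k$ at its points. Call $O$ \emph{twisted} if the real eigenvalues of $D\Phi_T^k$ below $-1$ have odd total multiplicity. Nonreal eigenvalues occur in conjugate pairs. Hence the index of $\Phi_T^{kj}$ at the points of $O$ is $-\epsilon_O$ if $O$ is twisted and $j$ is even, and $\epsilon_O$ otherwise. Adding the indices of all fixed points of $\Phi_T^l$ gives
$$
\sum_{k\mid l}kc_k=1\quad(l\geq1),\qquad c_k:=\sum_{O\text{ of order }k}\epsilon_O\ -\sum_{\substack{O\text{ twisted}\\ \text{of order }k/2}}\epsilon_O.
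$$
By induction, $c_1=1$ and $c_k=0$ for $k>1$. Reduction modulo $2$ yields (a) and (b).

Choose $\psi\in C_c^\infty(\Omega)$ with $\psi\geq|q|$ and put $w:=(\kappa-\Delta)^{-1}\psi\in X$. Then $w$ is a supersolution and $-w$ is a subsolution. Duhamel's formula started at $-\infty$ shows that every periodic point $u$ satisfies $-w\leq u\leq w$. The sequences $\Phi_T^j(\pm w)$ are monotone, and by \eqref{split} they are relatively compact. So they converge to fixed points $u^\pm$, and $u^-\leq u\leq u^+$ for every periodic point $u$. If $n_1=1$, then $u^-=u^+$, which proves (c).

\smallskip
\emph{Sufficiency.} If $n_1=1$, take $f=-u$. Assume that $n_1\geq3$. Call a smooth map $G:\R^n\to\R^n$ \emph{simple} if $G$ and $DG$ are bounded and $\CR(G)$ consists of finitely many hyperbolic periodic orbits. For simple $G$ consider a skew product
\begin{equation}\label{skew}
G'(y,v):=\big(G(y),\,\chi(y)H(v)\big),
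\end{equation}
where $\chi\in C_c^\infty(\R^n)$ and $H$ is a smooth self-map of a Euclidean space with $H$ and $DH$ bounded. If $(y,v)\in\CR(G')$, then $y\in\CR(G)$, so $y$ has some order $k$. By (P1), periodic chains through $(y,v)$ may be taken inside $\CR(G')$. Since $\CR(G)$ is finite, the first components of sufficiently fine such chains follow the orbit of $y$ exactly. Thus $v$ is chain recurrent for the return map of $(G')^k$ on the fibre over $y$. The derivative of $G'$ is block triangular, so $G'$ is simple whenever all these return maps are simple. Over an orbit of $G$ on which $\chi=0$ there is exactly one periodic orbit of $G'$, and it has the same order. We use \eqref{skew} in two ways.

\emph{Adding two orbits of order $k$.} Let $\chi=1$ at one fixed point of $G$ and $\chi=0$ on the rest of $\CR(G)$. Define $H:\R^k\to\R^k$, with indices modulo $k$, by
$$
H(v)_{i+1}:=\vartheta\Big(v_i-\sum_{j\neq i}v_j\Big).
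$$
For $v\geq0$ at most one argument of $\vartheta$ is positive. Hence the range of $H^2$, which contains $\CR(H)$, lies in the union of the nonnegative coordinate half-axes. The map $H$ sends the point with coordinate $s$ on the $i$-th half-axis to the point with coordinate $\vartheta(s)$ on the next one. By (P1), $\CR(H)$ consists of the origin and the two orbits of order $k$ with $s=\frac12$ and $s=1$. Along these orbits $DH$ has rank at most one, and the only possible nonzero eigenvalue of $DH^k$ is $\vartheta'(s)^k$. Also $DH(0)=0$. So $G'$ is simple and has two more orbits of order $k$ than $G$, the other counts being unchanged.

\emph{Adding one orbit of order $2k$, given an orbit $O$ of order $k$.} Let $H:=2\varphi$. Let $\chi=-1$ at one point of $O$, $\chi=1$ at its other points, and $\chi=0$ on the rest of $\CR(G)$. As $H$ is odd, the return map over $O$ is $-H^k$. Its square is the increasing map $H^{2k}$, so its chain recurrent set consists of the fixed point $0$ and the cycle $\{s_2,-s_2\}$. Both are hyperbolic. So $G'$ is simple and has one additional orbit, of order $2k$.

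Start from the zero map of $\R$ and add pairs of fixed points until there are $n_1-2$ of them. Then treat $k=2,3,\ldots$ in turn. If $n_k$ is odd, (b) allows us to add one orbit of order $k$ by the second operation. Add the remaining orbits of order $k$ in pairs. After finitely many steps we have a simple map $G$ with $n_1-2$ fixed points and $n_k$ orbits of each order $k>1$. The map $G_L$ of Lemma \ref{lift} is a skew product \eqref{skew} over $L\varphi$, with $\chi_0(0)=1$ and $\chi_0(\pm s_L)=0$. So it is simple and has exactly $n_k$ orbits of each order $k\geq1$.

Let $P:=EG_LR$ with $L$ large. Since $RE=\id$, the operator $E$ maps the periodic orbits of $G_L$ bijectively onto those of $P$ and preserves their orders. These orbits are hyperbolic, because $E\,(DG_L^k)\,R$ and $DG_L^k$ have the same nonzero spectrum. Choose disjoint neighbourhoods of them as in (P2), contained in a ball $B_\rho$ with $\rho>\sup\|P\|$. Take $f\in\FF$ from Theorem \ref{approx}(i) with $r=1$ and $\varepsilon$ small. Each of the neighbourhoods contains exactly one periodic orbit of $\Phi_T$, which is hyperbolic and has the right order.

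It remains to exclude other periodic orbits. Every periodic orbit $(u_i)$ of $\Phi_T$ lies in $B_\rho$, so $\|u_{i+1}-EG_L(Ru_i)\|<\varepsilon$ for all $i$. Hence $(Ru_i)$ is a periodic $\|R\|\varepsilon$-chain of $G_L$. For small $\varepsilon$ it stays near the finite set $\CR(G_L)$, by (P1), and therefore near a single periodic orbit. The same inequality then places $(u_i)$ in one of the chosen neighbourhoods. \hfill$\square$

\begin{thebibliography}{99}

\bibitem{AS} A.A. Agrachev, A.V. Sarychev, {\em Navier--Stokes equations: controllability by means of low modes forcing}, J. Math. Fluid Mech. 7 (2005), 108--152.

\bibitem{Akhmerov} R.R. Akhmerov, M.I. Kamenskii, A.S. Potapov, A.E. Rodkina, B.N. Sadovskii, {\em Measures of Noncompactness and Condensing Operators}, Birkh\"auser, 1992.

\bibitem{Angenent} S. Angenent, {\em The zero set of a solution of a parabolic equation}, J. Reine Angew. Math. 390 (1988), 79--96.

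\bibitem{BC} L.S. Block, W.A. Coppel, {\em Dynamics in One Dimension}, Lecture Notes in Math. 1513, Springer, 1992.

\bibitem{BPS} P. Brunovsk\'y, P. Pol\'a\v cik, B. Sandstede, {\em Convergence in general periodic parabolic equations in one space dimension}, Nonlinear Anal. 18 (1992), 209--215.

\bibitem{CMY} S.-N. Chow, J. Mallet-Paret, J.A. Yorke, {\em A periodic orbit index which is a bifurcation invariant}, in: Geometric Dynamics, Lecture Notes in Math. 1007, Springer, 1983, 109--131.

\bibitem{CL} A. \'Cwiszewski, R. {\L}ukasiak, {\em Forced periodic solutions for nonresonant parabolic equations on $\R^N$}, arXiv:1404.0256.

\bibitem{Dancer} E.N. Dancer, {\em On the existence of two-dimensional invariant tori for scalar parabolic equations with time periodic coefficients}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 18 (1991), 455--471.

\bibitem{DH} E.N. Dancer, P. Hess, {\em Stable subharmonic solutions in periodic reaction-diffusion equations}, J. Differential Equations 108 (1994), 190--200.

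\bibitem{DP} E.N. Dancer, P. Pol\'a\v cik, {\em Realization of vector fields and dynamics of spatially homogeneous parabolic equations}, Mem. Amer. Math. Soc. 140 (1999), no. 668.

\bibitem{DV} H. Daniels, M. Velikova, {\em Monotone and partially monotone neural networks}, IEEE Trans. Neural Networks 21 (2010), 906--917.

\bibitem{DPU} A. Duca, E. Pozzoli, C. Urbani, {\em On the small-time bilinear control of a nonlinear heat equation: global approximate controllability and exact controllability to trajectories}, arXiv:2407.10521.

\bibitem{Franks} J. Franks, {\em Period doubling and the Lefschetz formula}, Trans. Amer. Math. Soc. 287 (1985), 275--283.

\bibitem{Hess} P. Hess, {\em Periodic-Parabolic Boundary Value Problems and Positivity}, Pitman Research Notes in Mathematics 247, Longman, 1991.

\bibitem{Khapalov} A.Y. Khapalov, {\em Controllability of Partial Differential Equations Governed by Multiplicative Controls}, Lecture Notes in Math. 1995, Springer, 2010.

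\bibitem{MR} D. Mikulincer, D. Reichman, {\em Size and depth of monotone neural networks: interpolation and approximation}, arXiv:2207.05275.

\bibitem{Pol95} P. Pol\'a\v cik, {\em High-dimensional $\omega$-limit sets and chaos in scalar parabolic equations}, J. Differential Equations 119 (1995), 24--53.

\bibitem{PolSurvey} P. Pol\'a\v cik, {\em Parabolic equations: asymptotic behavior and dynamics on invariant manifolds}, in: Handbook of Dynamical Systems, vol. 2, North-Holland, 2002, 835--883.

\bibitem{PY} P. Pol\'a\v cik, E. Yanagida, {\em Stable subharmonic solutions and asymptotic behavior in reaction-diffusion equations}, Electron. J. Qual. Theory Differ. Equ., Proc. 6th Colloquium (2000).

\bibitem{Smale} S. Smale, {\em On the differential equations of species in competition}, J. Math. Biol. 3 (1976), 5--7.

\bibitem{Takac} P. Tak\'a\v c, {\em A construction of stable subharmonic orbits in monotone time-periodic dynamical systems}, Monatsh. Math. 115 (1993), 215--244.

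\bibitem{Vak} S. Vakulenko, {\em Complex attractors and patterns in reaction-diffusion systems}, J. Dynam. Differential Equations 30 (2018), 175--207.

\end{thebibliography}
\end{document}
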